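\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\R{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Weighted $L^2$ Estimates in Lipschitz Domains\\
via Level Sets of the Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of two theorems of Z.~Shen on elliptic
systems in Lipschitz domains. The first characterizes the weighted $W^{1,2}$
estimate for an individual $A_1$ weight by a local condition. The second
reduces the uniform estimate in periodic homogenization with VMO coefficients
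to operators with constant coefficients. We split the datum along a level set
of the weight and integrate over the level. This produces a logarithmic gain,
which takes the place of the good-$\lambda$ inequality and of all higher
integrability arguments.

\medskip
\noindent{\it MR (2020) Subject Classification}: 35B27; 35J57; 42B37.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. This paper
concerns the Dirichlet problem
\begin{equation}\label{DP}
-\dv(A\nabla u)=\dv f\quad\text{in }\Omega,\qquad u\in H^1_0(\Omega;\R^m),
\end{equation}
where $f\in L^2(\Omega)$ and $A=(a_{ij}^{\alpha\beta})$ is real and measurable,
with
\begin{equation}\label{ell}
A(y)\xi\cdot\xi\ge\mu|\xi|^2\quad\text{for a.e. }y\in\R^d
\text{ and all }\xi\in\R^{m\times d},\qquad \|A\|_\infty\le\mu^{-1}.
\end{equation}
We write $T_Af=\nabla u$, so that $T_A$ has norm at most $\mu^{-1}$ on
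$L^2(\Omega)$. In homogenization, $A$ is $\mathbb Z^d$-periodic and one seeks
bounds for $T_{A^\e}$, where $A^\e(x)=A(x/\e)$, that do not depend on $\e>0$.

The $L^p$ bounds for these operators are governed by reverse H\"older
inequalities for local solutions \cite{CP,Shen05,Shen08}, and such inequalities
also give estimates for whole classes of weights. In \cite{Shen20}, Shen treated
instead a single weight $\omega\in A_1$. Fix $c_0\in(0,1)$ and put
$R_0=c_0\diam(\Omega)$. We call a ball $B=B(x_0,r)$ \emph{admissible} if
$4B\subset\Omega$, or if $x_0\in\partial\Omega$ and $r<R_0$. Our purpose is to
give a simpler proof of the two main results of \cite{Shen20}.

\begin{thm}[Shen]\label{thm1}
For $\omega\in A_1$ and $A$ satisfying \eqref{ell}, each of the following
statements implies the other.
\begin{enumerate}
\item There is a constant $C_1$ such that
\begin{equation}\label{global}
\int_\Omega|T_Af|^2\omega\le C_1\int_\Omega|f|^2\omega
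\qquad\text{for all }f\in L^\infty(\Omega).
\end{equation}
\item There is a constant $C_2$ such that
\begin{equation}\label{local}
\fint_{B\cap\Omega}|\nabla u|^2\omega
\le C_2\fint_{2B\cap\Omega}|\nabla u|^2\fint_B\omega
\end{equation}
whenever $B$ is admissible, $u\in H^1(4B\cap\Omega)$, $\dv(A\nabla u)=0$ in
$4B\cap\Omega$, and $u=0$ on $4B\cap\partial\Omega$.
\end{enumerate}
\end{thm}

\begin{thm}[Shen]\label{thm2}
Let $\omega\in A_1$, and let $A\in\mathrm{VMO}(\R^d)$ be periodic and satisfy
\eqref{ell}. Assume that \eqref{global} holds, with one constant $C_1$, when $A$
is replaced by its homogenized matrix $\widehat A$ or by its average over any
ball. Then there is a constant $C$ such that
\begin{equation}\label{unif}
\int_\Omega|T_{A^\e}f|^2\omega\le C\int_\Omega|f|^2\omega
\qquad\text{for all }\e>0\text{ and }f\in L^2(\Omega).
\end{equation}
\end{thm}

We also recover the application made in \cite{Shen20}.

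\begin{thm}[Shen]\label{thm3}
Let $A\in\mathrm{VMO}(\R^d)$ be periodic and satisfy \eqref{ell}, with $A^*=A$
if $m\ge2$. Then \eqref{unif} holds for
$\omega=\dist(\cdot,\partial\Omega)^\sigma$ and every $\sigma\in(-1,1)$.
\end{thm}

The proofs in \cite{Shen20} rest on a weighted good-$\lambda$ inequality for the
maximal function of the gradient. To prove and apply it, Shen uses the $A_p$
theory, Meyers' estimates and Gehring's lemma. The necessity of \eqref{local} is
derived from weighted Sobolev inequalities. Theorem \ref{thm2} requires in
addition the John--Nirenberg inequality, bounded flux correctors, and $L^q$
bounds for the gradient of the corrector. We know of no other proof of these
theorems. Later work has applied the same real-variable method \cite{WX},
developed two-weight good-$\lambda$ criteria \cite{YY}, or used sparse
domination \cite{SWW}, which also starts from a reverse H\"older inequality.

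None of those tools is needed here. The main point is to use the level sets
$O=\{\omega>\lambda\}$ of the weight, rather than those of the solution. Split
$f=f1_O+f1_{O^c}$. The first part is handled by the energy estimate. The second
generates a solution of the homogeneous system in $O$, to which \eqref{local}
applies on Whitney balls. For $F=T_Af$, every $L>1$ and all large $\lambda$,
this gives essentially
\[
\int_{\{\omega>\lambda\}}|F|^2\min\Big(\frac\omega\lambda,L\Big)
\le C\int_{\{\omega>\lambda\}}|F|^2+CL\int_{\{\omega>\lambda\}}|f|^2 .
\]
After integration in $\lambda$, the left side is at least
$\log L\int|F|^2\omega$, while the first term on the right is
$C\int|F|^2\omega$. So that term can be absorbed. The argument tolerates a small
error in the unweighted $L^2$ norm, and for this reason Theorem \ref{thm2} needs
only a qualitative approximation. The converse part of Theorem \ref{thm1} comes
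from testing \eqref{global} on one bounded function and applying Green's
identity.

Several ingredients are borrowed. Decomposition according to the size of a
weight is familiar from interpolation with change of measure \cite{SW} and from
the theory of power weights \cite{SoW}. Local approximation with a small error
goes back to Caffarelli and Peral \cite{CP}. From \cite{Shen20} we keep the plan
of treating the scales below and above $\e$ separately, and the use of a
truncated maximal function, although we apply it to the weight. The two-scale
expansion and the cut-off devices below are classical, and the translation
argument in Section \ref{sec5} is Savar\'e's \cite{Sav}. Our method is specific
to the $L^2$ setting of the three theorems. We neither use nor reprove the
general $L^p$ criterion \cite[Theorem 2.1]{Shen20}.

Section \ref{sec2} contains the level-set argument. Theorems \ref{thm1},
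\ref{thm2} and \ref{thm3} are proved in Sections \ref{sec3}, \ref{sec4} and
\ref{sec5}, respectively.

Data, and functions in $H^1_0$, are extended by zero. The symbol $\|\cdot\|_E$
stands for the norm of $L^2(E)$. Unless we say otherwise, $C$ may depend on $d$,
$m$, $\mu$, $c_0$, the Lipschitz character of $\Omega$, the $A_1$ constant of
$\omega$, and on $C_1$ or $C_2$ when these are given. All of these quantities
are invariant under dilations. We say that $u\in H^1(U)$ is an
\emph{$A$-solution in an open set $U$} if $u=0$ a.e.\ in $U\setminus\Omega$ and
$\dv(A\nabla u)=0$ in $U\cap\Omega$. After extension by zero, the functions in
Theorem \ref{thm1}(2) are exactly the $A$-solutions in $4B$.

\section{A level-set method for weighted estimates}\label{sec2}

Let $\omega\in A_1$ with constant $K$. Thus $\omega$ is positive a.e., locally
integrable, and $\fint_B\omega\le K\operatorname{ess\,inf}_B\omega$ for all
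balls $B$. For $h\ge0$ put
\[
\omega_h(x)=\sup\Big\{\fint_B\omega:\ B\text{ is an open ball of radius at least }h,\
x\in B\Big\}.
\]
The sets $\{\omega_h>\lambda\}$ are open, and $\omega_h$ decreases as $h$
increases. We need only two more properties:
\begin{gather}
\omega\le\omega_0\quad\text{and}\quad\omega_h\le K\omega\quad\text{a.e.},
\label{w1}\\
\omega_h(x)\le(1+t/h)^d\,\omega_{h+t}(y)\qquad\text{if }h>0\text{ and }|x-y|\le t.
\label{w2}
\end{gather}
The first is Lebesgue's differentiation theorem together with the $A_1$
condition. For the second, increase by $t$ the radius of each ball in the
definition of $\omega_h(x)$. Taking $t=\diam(\Omega)$, we see that
$\sup_\Omega\omega_{R_0}\le C\operatorname{ess\,inf}_\Omega\omega$. Hence the
energy estimate gives
\begin{equation}\label{top}
\int_\Omega|T_Af|^2\omega_{R_0}\le C\int_\Omega|f|^2\omega .
\end{equation}

Call an admissible ball $B$ \emph{$(N,\eta,h)$-good for $A$} if for every
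$A$-solution $v$ in $4B$ there is $G\in L^2(B)$ such that
\begin{equation}\label{good}
\int_B|\nabla v-G|^2\le\eta\int_{2B}|\nabla v|^2,\qquad
\int_B|G|^2\omega_h\le N\fint_B\omega\int_{2B}|\nabla v|^2 .
\end{equation}
The following theorem allows us to pass from the scale $h$ to a scale $R$ when
the balls in between are good.

\begin{thm}\label{level}
For each $N\ge1$ there is $\eta=\eta(d,N)>0$ with the following property. Let
$A$ satisfy \eqref{ell}, let $h\ge0$ and $0<R\le R_0$, and suppose that every
admissible ball of radius $r$ with $h\le r<R$ is $(N,\eta,h)$-good for $A$.
Then, for all $f\in L^2(\Omega)$,
\begin{equation}\label{level-est}
\int_\Omega|T_Af|^2\omega_h\le C\int_\Omega|f|^2\omega
+C\int_\Omega|T_Af|^2\omega_R,
\end{equation}
where $C=C(d,\mu,K,N)$.
\end{thm}

The proof uses a Whitney covering by admissible balls.

\begin{lemma}\label{cover}
Let $O\subset\R^d$ be open and let $E\subset O\cap\Omega$. Suppose that
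$s(x):=\dist(x,O^c)<R\le R_0$ on $E$. Then $E$ is covered by countably many
admissible balls $B_i$ of radii $r_i<R$ such that $51B_i\not\subset O$ and
$\sum_i1_{4B_i}\le C(d)1_O$.
\end{lemma}

\begin{proof}
Vitali's lemma gives points $x_i\in E$, with $s_i=s(x_i)$, such that the balls
$B(x_i,s_i/250)$ are disjoint and the balls $B(x_i,s_i/50)$ cover $E$. If
$x\in B(x_i,s_i/2)$, then $s_i/2<s(x)<3s_i/2$. By a comparison of volumes, the
balls $B(x_i,s_i/2)\subset O$ therefore have overlap at most $C(d)$.

If $B(x_i,4s_i/50)\subset\Omega$, let $B_i=B(x_i,s_i/50)$. If not, choose
$y_i\in\partial\Omega$ with $|y_i-x_i|<4s_i/50$ and let $B_i=B(y_i,s_i/10)$. In
both cases $B_i$ is admissible,
$B(x_i,s_i/50)\subset B_i\subset4B_i\subset B(x_i,s_i/2)$, and $51B_i$ contains
a point of $O^c$ nearest to $x_i$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{level}]
Let $\eta=1/L$, where $L>1$ will be chosen at the end, and let $F=T_Af$. For
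$\lambda>0$ set
\[
O=\{\omega_h>\lambda\},\qquad
E=\{x\in O\cap\Omega:\ K\omega_R(x)\le\lambda\}.
\]
If $B(x,R)\subset O$, then $K\omega>\lambda$ a.e.\ in $B(x,R)$ by \eqref{w1},
and so $K\omega_R(x)>\lambda$. Thus Lemma \ref{cover} applies to $E$. Let $B_i$
be the resulting balls, and pick $z_i\in51B_i$ with $\omega_h(z_i)\le\lambda$.

Define $v\in H_0^1(\Omega)$ by $\nabla v=T_A(f1_{O^c})$. Then $v$ is an
$A$-solution in each $4B_i$, and
\begin{equation}\label{energy}
\int_\Omega|F-\nabla v|^2\le\mu^{-2}\int_O|f|^2 .
\end{equation}
If $r_i\ge h$, then $\fint_{B_i}\omega\le51^d\omega_h(z_i)\le51^d\lambda$, and
\eqref{good} gives
\[
\int_{B_i}|\nabla v|^2\min\Big(\frac{\omega_h}\lambda,L\Big)
\le2L\int_{B_i}|\nabla v-G|^2+\frac2\lambda\int_{B_i}|G|^2\omega_h
\le(2+2\cdot51^dN)\int_{2B_i}|\nabla v|^2 .
\]
If $r_i<h$, then $\omega_h\le53^d\lambda$ on $B_i$ by \eqref{w2}, so the same
bound holds with the constant $53^d$. Summing over $i$, we obtain
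\[
\int_E|\nabla v|^2\min\Big(\frac{\omega_h}\lambda,L\Big)\le C_0\int_O|\nabla v|^2,
\]
where $C_0=C(d)N$ does not depend on $L$. Use \eqref{energy} to replace
$\nabla v$ by $F$ on both sides, and bound the minimum by $L$ on $O\setminus E$.
With $C_L=(4C_0+2L)\mu^{-2}$, the result is
\begin{equation}\label{key}
\int_{\{\omega_h>\lambda\}}|F|^2\min\Big(\frac{\omega_h}\lambda,L\Big)
\le4C_0\int_{\{\omega_h>\lambda\}}|F|^2+C_L\int_{\{\omega_h>\lambda\}}|f|^2
+L\int_{\{K\omega_R>\lambda\}}|F|^2 .
\end{equation}

Now integrate \eqref{key} over $0<\lambda<\Lambda$. At a point where
$\min(\omega_h,\Lambda)=b$, we have
\[
\int_0^b\min\Big(\frac{\omega_h}\lambda,L\Big)\,d\lambda
\ge\int_{b/L}^b\frac b\lambda\,d\lambda=b\log L .
\]
By Fubini's theorem,
\[
\log L\int_\Omega|F|^2\min(\omega_h,\Lambda)
\le4C_0\int_\Omega|F|^2\min(\omega_h,\Lambda)
+C_L\int_\Omega|f|^2\omega_h+KL\int_\Omega|F|^2\omega_R .
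\]
The first integral on the right is finite. Choose $\log L=4C_0+1$, absorb this
integral, and let $\Lambda\to\infty$. Since $\omega_h\le K\omega$, this proves
\eqref{level-est}.
\end{proof}

\section{Local weighted estimates}\label{sec3}

We recall two standard inequalities (see \cite{Gia}). The first is
Caccioppoli's: if $u$ is an $A$-solution in $U$ and $\zeta$ is Lipschitz with
compact support in $U$, then
\begin{equation}\label{cacc}
\|\zeta\nabla u\|_U+\|\nabla(\zeta u)\|_U\le C\big\||u||\nabla\zeta|\big\|_U .
\end{equation}
The second is Poincar\'e's. Let $B$ be admissible of radius $r$, and let
$v\in H^1(2B)$ vanish outside $\Omega$. Put $k(v)=\fint_{2B}v$ if
$4B\subset\Omega$, and $k(v)=0$ otherwise. In the latter case
$|2B\setminus\Omega|\ge c|2B|$. So in both cases
\begin{equation}\label{poin}
\|v-k(v)\|_{L^p(2B)}\le Cr\|\nabla v\|_{L^p(2B)},\qquad p=1,2 .
\end{equation}
Note that $v-k(v)$ still vanishes in $2B\setminus\Omega$.

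The next lemma is the necessity of \eqref{local}, in a slightly stronger form
that will be used again in Section \ref{sec4}.

\begin{lemma}\label{nec}
Suppose that $A$ satisfies \eqref{ell} and \eqref{global}. If $B$ is admissible
and $u$ is an $A$-solution in $2B$, then
\[
\int_{\frac32B}|\nabla u|^2\omega\le C\fint_B\omega\int_{2B}|\nabla u|^2 .
\]
\end{lemma}

\begin{proof}
Dilate so that $B$ has radius $1$, and subtract a constant so that $k(u)=0$. For
$\Lambda>0$ let
\[
g=1_{\frac32B}\min(\omega,\Lambda)\nabla u,\qquad J=\int g\cdot\nabla u<\infty .
\]
Then $\int|g|^2\omega^{-1}\le J$. Let $v\in H^1_0(\Omega)$ solve the adjoint
problem
\[
\int A\nabla\psi\cdot\nabla v=\int g\cdot\nabla\psi
\qquad\text{for all }\psi\in H_0^1(\Omega).
\]
Apply \eqref{global} to the bounded function $f=-1_{2B}\nabla v/|\nabla v|$,
taken to be zero where $\nabla v=0$. This gives
\begin{equation}\label{L1}
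\int_{2B}|\nabla v|=-\int f\cdot\nabla v=\int g\cdot T_Af
\le J^{1/2}\Big(C_1\int_{2B}\omega\Big)^{1/2}
\le CJ^{1/2}\Big(\fint_B\omega\Big)^{1/2}.
\end{equation}

Let $w=v-k(v)$. Fix $\varphi\in C_0^\infty(2B)$ equal to $1$ near the closure of
$\frac32B$, and let $S=\operatorname{supp}\nabla\varphi$. The equations for $v$
and $u$ give $J=\int A\nabla(\varphi u)\cdot\nabla w$ and
$0=\int A\nabla u\cdot\nabla(\varphi w)$. Subtracting and using \eqref{poin}, we
get
\begin{equation}\label{green}
J=\int A(u\otimes\nabla\varphi)\cdot\nabla w
-\int A\nabla u\cdot(w\otimes\nabla\varphi)
\le C\|\nabla u\|_{2B}\big(\|w\|_S+\|\nabla w\|_S\big).
\end{equation}

It remains to estimate $w$ on $S$. In the open annulus $U$ between $\frac32B$
and $2B$, the function $w$ is an $A^*$-solution. Fix $\zeta\in C_0^\infty(U)$
with $0\le\zeta\le1$ and $\zeta=1$ near $S$. Let $n=d+2$ and $q=2+2/d$, so that
$\frac12=(1-\frac1n)\frac1q+\frac1n$ and $H^1_0(2B)\subset L^q(2B)$. By
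\eqref{cacc} and the inequalities of H\"older and Sobolev,
$X=\|\nabla(\zeta^nw)\|_U$ satisfies
\[
X\le C\|\zeta^{n-1}w\|_U
\le C\|\zeta^nw\|_{L^q(U)}^{1-1/n}\|w\|_{L^1(U)}^{1/n}
\le CX^{1-1/n}\|w\|_{L^1(U)}^{1/n}.
\]
Therefore
$\|w\|_S+\|\nabla w\|_S\le CX\le C\|w\|_{L^1(2B)}\le C\|\nabla v\|_{L^1(2B)}$.
Together with \eqref{L1} and \eqref{green}, this shows that
$J\le C\|\nabla u\|_{2B}^2\fint_B\omega$. Let $\Lambda\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
For admissible balls, $|B\cap\Omega|$ and $|2B\cap\Omega|$ are comparable to
$|B|$. So Lemma \ref{nec} shows that (1) implies (2).

Conversely, assume (2). Since $\omega_0\le K\omega$, every admissible ball is
$(N,0,0)$-good, with $G=\nabla v$ and a fixed $N$. Theorem \ref{level} with
$h=0$ and $R=R_0$, followed by \eqref{top}, gives (1), and in fact gives it for
all $f\in L^2(\Omega)$.
\end{proof}

\section{Small and large scales in homogenization}\label{sec4}

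Let $Y=[0,1)^d$. The corrector $\chi=(\chi_j^{\alpha\beta})$ is the periodic
$H^1_{\rm loc}$ function of mean zero such that
$\dv\big(A(I+\nabla\chi)\xi\big)=0$ for every $\xi\in\R^{m\times d}$. Here
$\big((\nabla\chi)\xi\big)_i^\alpha=\partial_i\chi_j^{\alpha\beta}\xi_j^\beta$.
The homogenized matrix is $\widehat A=\int_YA(I+\nabla\chi)$. We use only the
following basic facts \cite[Chapter 2]{ShenBook}: $\|\chi\|_{H^1(Y)}\le C$; the
matrix $\widehat A$ satisfies \eqref{ell} with a constant depending on $d$, $m$
and $\mu$; and $\widehat A$ is symmetric if $A$ is. The assumption
$A\in\mathrm{VMO}$ means that
\[
\rho(t)=\sup\Big\{\fint_B\Big|A-\fint_BA\Big|:\ B\text{ has radius at most }t\Big\}
\longrightarrow0\quad\text{as }t\to0 .
\]

We also use Hardy's inequality \cite{Nec}: in a bounded Lipschitz domain $V$,
one has $\|z/\dist(\cdot,\partial V)\|_V\le C\|\nabla z\|_V$ for
$z\in H^1_0(V)$. Applying it in $\Omega$ and in $2B$, we obtain for
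$D=2B\cap\Omega$ and $\delta=\dist(\cdot,\partial D)$ that
\begin{equation}\label{hardy}
\|z/\delta\|_D\le C\|\nabla z\|_D\qquad\text{for }z\in H^1_0(D).
\end{equation}
No regularity of $D$ itself is required.

One computation now shows that both very small and very large balls are good.

\begin{lemma}\label{approx}
Under the assumptions of Theorem \ref{thm2}, there is $N\ge1$ with the following
property. For every $\eta>0$ there is $\gamma\in(0,1)$ such that, for all $\e>0$
and all admissible balls $B$ of radius $r$:
\begin{enumerate}
\item[\rm(a)] if $r\le\gamma\e$, then $B$ is $(N,\eta,0)$-good for $A^\e$;
\item[\rm(b)] if $r\ge\e/\gamma$, then $B$ is $(N,\eta,h)$-good for $A^\e$, for
every $h\ge\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a dilation we may take $r=1$. Let $u$ be an $A^\e$-solution in $4B$,
normalized by $k(u)=0$ and $\|\nabla u\|_{2B}=1$. (If $\nabla u=0$ in $2B$, take
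$G=0$.) Define
\[
\begin{array}{llll}
\overline A=\fint_{2B}A^\e,\quad&\Phi=0,&\kappa=\rho(2\gamma)^{1/2}\quad
&\text{in case (a)},\\[3pt]
\overline A=\widehat A,&\Phi=\e\chi(\cdot/\e),\quad&\kappa=\gamma
&\text{in case (b)}.
\end{array}
\]
In both cases $\overline A$ satisfies \eqref{global},
$\|\Phi\|_{2B}\le C\kappa$, and $\kappa\to0$ as $\gamma\to0$. Let $u_0$ solve
$\dv(\overline A\nabla u_0)=0$ in $D=2B\cap\Omega$ with $u_0-u\in H^1_0(D)$.
Extended by zero, $u_0$ is an $\overline A$-solution in $2B$. The energy
estimate, \eqref{hardy} and Lemma \ref{nec} give
\begin{equation}\label{u0}
\|\nabla u_0\|_D+\|(u-u_0)/\delta\|_D\le C,\qquad
\int_{\frac32B}|\nabla u_0|^2\omega\le C\fint_B\omega .
\end{equation}

For $\tau\in(0,1)$, let $\theta=\min\{1,(2+\tau\log\delta)_+\}$ in $D$ and
$\theta=0$ elsewhere. This Lipschitz function is supported in the compact set
$S=\{x\in D:\delta\ge e^{-2/\tau}\}$, and it equals $1$ where
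$\delta\ge e^{-1/\tau}$. Since $e^{-1/\tau}\le\tau$,
\begin{equation}\label{theta}
|\nabla\theta|\le\tau/\delta\quad\text{and}\quad1-\theta\le\tau/\delta
\qquad\text{in }D .
\end{equation}
Constants that also depend on $\tau$ will be written $C_\tau$. By the interior
estimates for systems with constant coefficients \cite{Gia},
$|\nabla^ju_0|\le C_\tau$ on $S$ for $j=1,2,3$. We shall verify \eqref{good}
with
\[
G=\theta P\nabla u_0,\qquad P=I+\nabla\Phi .
\]
Let $w=u-u_0-\Phi\nabla u_0$, where
$(\Phi\nabla u_0)^\alpha=\Phi_j^{\alpha\beta}\partial_ju_0^\beta$. Then
$\nabla w=\nabla u-P\nabla u_0-\Phi\nabla^2u_0$ in $D$, and so
\begin{equation}\label{split}
\nabla u-G=(1-\theta)\nabla u+\theta\nabla w+\theta\,\Phi\nabla^2u_0 .
\end{equation}

\medskip\noindent\emph{Step 1: the boundary layer.}
Fix $\varphi\in C_0^\infty(2B)$ with $0\le\varphi\le1$ and $\varphi=1$ on $B$.
By \eqref{theta}, the function $\zeta=(1-\theta)\varphi^2$ satisfies
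$|\nabla\zeta|\le C\tau\varphi/\delta$ in $D$. Hence \eqref{cacc}, \eqref{hardy}
and \eqref{poin} yield
\begin{equation}\label{layer}
\|(1-\theta)\nabla u\|_B\le C\tau\|\varphi u/\delta\|_D
\le C\tau\|\nabla(\varphi u)\|_D\le C\tau .
\end{equation}

\medskip\noindent\emph{Step 2: the interior.}
Put $b=A^\e P-\overline A$, so that
\[
A^\e\nabla w=A^\e\nabla u-\overline A\nabla u_0-b\nabla u_0-A^\e\Phi\nabla^2u_0 .
\]
We claim that, for every $\psi\in H^1_0(D)$ supported in $S$,
\begin{equation}\label{almost}
\Big|\int A^\e\nabla w\cdot\nabla\psi\Big|\le C_\tau\kappa\|\nabla\psi\|_D .
\end{equation}
The fields $A^\e\nabla u$ and $\overline A\nabla u_0$ are divergence free in
$D$, and $\|\Phi\nabla^2u_0\|_S\le C_\tau\kappa$. So only the term $b\nabla u_0$
needs attention. In case (a), $b=A^\e-\overline A$ is bounded, and therefore
$\|b\|_{2B}^2\le C\rho(2/\e)\le C\kappa^2$, which suffices. In case (b),
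$\partial_ib_{ij}^{\alpha\beta}=0$, and on each cell $Q=\e(z+Y)$,
$z\in\mathbb Z^d$, we have $\int_Qb=0$ and $\|b\|_Q^2\le C|Q|$. Set
$H_{ij}^{\alpha\beta}=\psi^\alpha\partial_i\partial_ju_0^\beta$. Integrating by
parts, and then using Poincar\'e's inequality on the cells that meet $2B$, we
find
\[
\Big|\int b\nabla u_0\cdot\nabla\psi\Big|=\Big|\int b\cdot H\Big|
=\Big|\sum_Q\int_Qb\cdot\Big(H-\fint_QH\Big)\Big|
\le C\e\|\nabla H\|_D\le C_\tau\kappa\|\nabla\psi\|_D .
\]
This proves \eqref{almost}.

Take $\psi=\theta^2w$ in \eqref{almost}, and write $X=\|\theta\nabla w\|_D$ and
$Z=\big\||w||\nabla\theta|\big\|_D$. By ellipticity,
\[
\mu X^2\le CXZ+C_\tau\kappa(X+2Z),\qquad\text{so that}\qquad
X\le CZ+C_\tau\kappa .
\]
By \eqref{theta} and \eqref{u0},
$Z\le\tau\|(u-u_0)/\delta\|_D+C_\tau\|\Phi\|_{2B}\le C\tau+C_\tau\kappa$.
Combining this with \eqref{split} and \eqref{layer}, we obtain
\[
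\|\nabla u-G\|_B\le C\tau+C_\tau\kappa .
\]
The first inequality in \eqref{good} follows if we choose first $\tau$, and then
$\gamma$, small enough.

\medskip\noindent\emph{Step 3: the weighted bound for $G$.}
In case (a), $|G|\le|\nabla u_0|$ and $\omega_0\le K\omega$, so \eqref{u0} gives
the second inequality in \eqref{good}. In case (b), we may also assume that
$2\sqrt d\,\gamma<e^{-2/\tau}$. Then $2Q\subset D\cap\frac32B$ for each cell $Q$
that meets $B\cap S$. For such a cell,
\[
\int_Q|P|^2\le C|Q|,\qquad
\sup_Q|\nabla u_0|^2\le C\fint_{2Q}|\nabla u_0|^2,\qquad
\sup_Q\omega_h\le C\operatorname*{ess\,inf}_{2Q}\omega .
\]
The last bound follows from \eqref{w1} and \eqref{w2}, because $h\ge\e$.
Multiplying the three bounds gives
$\int_Q|G|^2\omega_h\le C\int_{2Q}|\nabla u_0|^2\omega$. We sum over the cells
and use \eqref{u0} to conclude that $\int_B|G|^2\omega_h\le C\fint_B\omega$.

The constants in this step do not depend on $\tau$ or $\gamma$. Hence $N$ does
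not depend on $\eta$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Take $N$ from Lemma \ref{approx}, then $\eta$ from Theorem \ref{level}, and then
$\gamma$ from Lemma \ref{approx}. None of them depends on $\e$. Let
$F=T_{A^\e}f$.

By part (a) of the lemma, Theorem \ref{level} applies with $h=0$ and
$R=\min(\gamma\e,R_0)$. By \eqref{w2},
$\omega_R\le\omega_{\gamma\e}+\omega_{R_0}
\le\gamma^{-2d}\omega_{\e/\gamma}+\omega_{R_0}$. In view of \eqref{top}, we get
\[
\int_\Omega|F|^2\omega\le C\int_\Omega|f|^2\omega
+C\gamma^{-2d}\int_\Omega|F|^2\omega_{\e/\gamma}.
\]
By part (b), Theorem \ref{level} also applies with $h=\e/\gamma$ and $R=R_0$.
Using \eqref{top} once more, we get
\begin{equation}\label{large}
\int_\Omega|F|^2\omega_{\e/\gamma}\le C\int_\Omega|f|^2\omega .
\end{equation}
These two inequalities give \eqref{unif}.
\end{proof}

\begin{remark}
The proof of \eqref{large} uses neither the VMO condition nor the hypothesis on
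the averages of $A$. Since $\omega_\e\le\gamma^{-d}\omega_{\e/\gamma}$, the
large-scale estimate
$\int_\Omega|T_{A^\e}f|^2\omega_\e\le C\int_\Omega|f|^2\omega$ therefore holds
for every periodic $A$ satisfying \eqref{ell}, as soon as $\widehat A$ satisfies
\eqref{global}.
\end{remark}

\section{Proof of Theorem \ref{thm3}}\label{sec5}

In \cite{Shen20} the case of constant coefficients is deduced from
nontangential maximal function estimates. A translation argument in the manner
of \cite{Sav} is enough. Choose $c_0$ so small that, for each admissible ball
$B$ centered on $\partial\Omega$, one has
$4B\cap\Omega=4B\cap\{x_d>\phi(x')\}$ in suitable coordinates, with $\phi$
Lipschitz.

\begin{lemma}\label{strip}
Let $\overline A$ be a constant symmetric matrix satisfying \eqref{ell}. Let $B$
be an admissible ball of radius $r$ centered on $\partial\Omega$, and let $u$ be
an $\overline A$-solution in $4B$. Then, for all $t>0$,
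\[
\int_{B\cap\{\dist(x,\partial\Omega)<t\}}|\nabla u|^2
\le\frac{Ct}r\int_{2B}|\nabla u|^2 .
\]
\end{lemma}

\begin{proof}
We may take $r=1$ and $\|\nabla u\|_{2B}=1$. In $B\cap\Omega$ we have
$x_d-\phi(x')\le C\dist(x,\partial\Omega)$. So it suffices to bound the integral
over $B\cap\{x_d<\phi(x')+t\}$ for $0<t<1/4$.

Let $u_t(x)=u(x-te_d)$. Fix $\varphi\in C_0^\infty(\frac32B)$ with
$0\le\varphi\le1$ and $\varphi=1$ on $B$. Then $z=\varphi(u_t-u)$ belongs to
$H^1_0(2B\cap\Omega)$, and $z=-u$ on $B\cap\{x_d<\phi(x')+t\}$. Write
$q(\xi)=\overline A\xi\cdot\xi$. By the equation and the symmetry of
$\overline A$,
\[
\mu\int_{B\cap\{x_d<\phi(x')+t\}}|\nabla u|^2\le\int_{2B}q(\nabla z)
=\int_{2B}\big(q(\nabla u+\nabla z)-q(\nabla u)\big).
\]
Here
$\nabla u+\nabla z=\varphi\nabla u_t+(1-\varphi)\nabla u+(u_t-u)\otimes\nabla\varphi$,
and the last term has $L^2$ norm at most $Ct$. Since $q$ is convex, the right
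side above is at most
\[
\int\varphi\,\big(q(\nabla u_t)-q(\nabla u)\big)+Ct
=\int\big(\varphi(x+te_d)-\varphi(x)\big)q(\nabla u)\,dx+Ct\le Ct .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
The adjoint of $T_{A^\e}$ is $T_{(A^*)^\e}$, and $A^*$ satisfies the same
hypotheses as $A$. By duality we may therefore assume that $-1<\sigma\le0$. Then
$\omega=\dist(\cdot,\partial\Omega)^\sigma$ is an $A_1$ weight. By Theorems
\ref{thm1} and \ref{thm2}, it suffices to prove \eqref{local}, with a uniform
constant, for $\widehat A$ and for the averages of $A$. These matrices are
symmetric when $m\ge2$. When $m=1$, we may replace them by their symmetric parts
without changing the operators.

If $4B\subset\Omega$, then $\sup_B\omega\le C\inf_B\omega$, and \eqref{local} is
immediate. If $B$ is centered on $\partial\Omega$, then $\omega\ge r^\sigma$ on
$B$. Using Lemma \ref{strip} with $t=2^{-j}r$, we find
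\[
\int_B|\nabla u|^2\omega
\le C\sum_{j\ge0}(2^{-j}r)^\sigma\,2^{-j}\int_{2B}|\nabla u|^2
\le\frac C{1+\sigma}\fint_B\omega\int_{2B}|\nabla u|^2 ,
\]
which is \eqref{local}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CP}
L.~Caffarelli and I.~Peral, \emph{On $W^{1,p}$ estimates for elliptic equations
in divergence form}, Comm. Pure Appl. Math. \textbf{51} (1998), 1--21.

\bibitem{Gia}
M.~Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and
Nonlinear Elliptic Systems}, Princeton University Press, 1983.

\bibitem{Nec}
J.~Ne\v cas, \emph{Sur une m\'ethode pour r\'esoudre les \'equations aux
d\'eriv\'ees partielles du type elliptique, voisine de la variationnelle},
Ann. Scuola Norm. Sup. Pisa \textbf{16} (1962), 305--326.

\bibitem{SWW}
O.~Saari, H.-Y.~Wang and Y.~Wei, \emph{Sparse gradient bounds for divergence
form elliptic equations}, arXiv:2402.16213.

\bibitem{Sav}
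G.~Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz
domains}, J. Funct. Anal. \textbf{152} (1998), 176--201.

\bibitem{Shen05}
Z.~Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for second order
elliptic operators}, Ann. Inst. Fourier \textbf{55} (2005), 173--197.

\bibitem{Shen08}
Z.~Shen, \emph{$W^{1,p}$ estimates for elliptic homogenization problems in
nonsmooth domains}, Indiana Univ. Math. J. \textbf{57} (2008), 2283--2298.

\bibitem{ShenBook}
Z.~Shen, \emph{Periodic Homogenization of Elliptic Systems}, Birkh\"auser, 2018.

\bibitem{Shen20}
Z.~Shen, \emph{Weighted $L^2$ estimates for elliptic homogenization in Lipschitz
domains}, arXiv:2004.03087.

\bibitem{SoW}
F.~Soria and G.~Weiss, \emph{A remark on singular integrals and power weights},
Indiana Univ. Math. J. \textbf{43} (1994), 187--204.

\bibitem{SW}
E.~M.~Stein and G.~Weiss, \emph{Interpolation of operators with change of
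measures}, Trans. Amer. Math. Soc. \textbf{87} (1958), 159--172.

\bibitem{WX}
L.~Wang and Q.~Xu, \emph{Calder\'on--Zygmund estimates for stochastic elliptic
systems on bounded Lipschitz domains}, arXiv:2211.04940.

\bibitem{YY}
S.~Yang and Z.~Yang, \emph{A two-weight boundedness criterion and its
applications}, arXiv:2112.04252.

\end{thebibliography}

\end{document}
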